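\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}

\title{\bf Reconstruction of Gromov-Witten Invariants\\
from Primitive Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an arbitrary target, we prove that the genus $g$ Gromov-Witten
invariants are determined by those of lower genus and by those in which all
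but $g+1$ insertions are primitive classes without descendants. This extends
to every genus, with one extra marked point, theorems of Getzler in genus one
and Wennink in genus two. For a Fano manifold whose even cohomology is
generated by divisors, finitely many invariants in each genus determine the
rest. The proof combines the double ramification relations with the vanishing
of tautological classes in degree $g$.
\end{abstract}

\bigskip

Let $X$ be a smooth complex projective variety of dimension $N$, or a closed
symplectic manifold of dimension $2N$. Cohomology is taken with real
coefficients. The Gromov-Witten classes of $X$ are linear maps
$\Om_{g,n,\beta}:H^*(X)^{\otimes n}\to H^*(\M_{g,n})$, one for each
$\beta\in H_2(X,\mathbb Z)$. By the {\em invariants} of $X$ we mean their
integrals against tautological classes, such as
\[
\langle\tau_{k_1}(\ga_1)\cdots\tau_{k_n}(\ga_n)\rangle_{g,\beta}
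=\int_{\M_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}\,
\Om_{g,n,\beta}(\ga_1,\dots,\ga_n).
\]
Fix a class $\om\in H^2(X)$ and a graded subspace $P$ which, together with
$1$, generates $H^*(X)$ as a module over $\R[\om]$. If $\om$ is ample, $P$
can be the primitive cohomology of positive degree. We call an insertion
$\tau_0(p)$ with $p\in P$ {\em primitive}.

The first reconstruction theorem of Kontsevich and Manin \cite{km} recovers
the genus zero invariants from the 3-point ones when $H^*(X)$ is generated by
divisors. Getzler \cite{ge} found a genus one analogue: if $X$ has no
primitive cohomology above degree 2, then the genus zero invariants and the
1-point invariants of genus one are enough. Under the same hypothesis Wennink
\cite{w} showed that 2-point invariants are enough in genus two; the plane had
been treated by Belorousski and Pandharipande \cite{bp}. These proofs rest on
explicit relations special to low genus. In arbitrary genus one can reduce the
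total power of the $\psi$ classes below $g$ (\cite{fp}, \cite{cjwz}), but this
puts no restriction on the classes $\ga_i$ or on their number. The theorem of
Givental and Teleman (\cite{gi}, \cite{te}) determines all genera from genus
zero, but needs semisimplicity, which fails as soon as $X$ has odd cohomology.

Our main result holds in every genus and for every target.

\begin{theorem}\label{T.main}
For $g\ge1$, the genus $g$ invariants of $X$ are determined by the invariants
of lower genus together with the numbers
\begin{equation}\label{basic}
\Big\langle\tau_{k_0}(\ga)\prod_{i=1}^r\tau_{k_i}(\om^{a_i}p_i)
\prod_{i=r+1}^n\tau_0(p_i)\Big\rangle_{g,\beta}
\qquad\mbox{with } r\le g,
\end{equation}
where $\ga\in H^*(X)$, $p_i\in P\cup\{1\}$ for $i\le r$, $p_i\in P$ for
$i>r$, and
\begin{equation}\label{light}
k_0+\sum_{i=1}^r(k_i+a_i)-\#\{i:p_i=1\}\le 2g-1 .
\end{equation}
\end{theorem}

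Here ``determined'' means that two systems of classes which satisfy the axioms
recalled in Section 1, and agree on the given numbers, have the same genus $g$
invariants. Neither bound in the theorem depends on $X$. Under the hypothesis
of Getzler and Wennink the primitive insertions can be removed:

\begin{cor}\label{C.gw}
Suppose $X$ is projective with no primitive cohomology above degree 2. Then
for $g\ge 1$ its genus $g$ invariants are determined by those of lower genus
and by those with at most $g+1$ marked points and $c_1(\beta)\le(N-1)g+1$.
\end{cor}

This applies to all surfaces and to all threefolds with $b_3=b_1$, whatever
their Picard number. Using several divisors in place of $\om$ we also get a
finiteness statement.

\begin{theorem}\label{T.fano}
Let $X$ be a Fano manifold whose even cohomology is generated by $H^2(X)$. For
each $g\ge1$, the genus $g$ invariants of $X$ are determined by those of lower
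genus and finitely many of genus $g$.
\end{theorem}

All Fano threefolds and all odd dimensional Fano complete intersections are of
this kind. For projective $X$ one may also read $\tau_k$ in these statements
as a descendant on the space of stable maps. The two definitions differ by
terms involving genus zero and curve classes of smaller area \cite{km2}, and
such terms play no role below.

\medskip

To prove Theorem \ref{T.main} we compare two systems at the first genus and
degree where they could differ. Their difference does not see curves with a
nonconstant rational tail, or curves without a component of genus $g$. In
Section 1 we list its formal properties and call any functional having them a
{\em symbol}. Section 2 then uses two facts about $\M_{g,n}$, both of which
come from covers of $\PP^1$ with prescribed ramification over two points. The
first is the double ramification relation of Pixton, proved by Clader and
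Janda \cite{cj}. With $\om$ inserted at some of its markings, it moves powers
of $\om$ from one marked point to another, and this gives the bound $r\le g$.
It also trades powers of $\om$ beyond the $g$-th for tautological classes. The
second fact is Ionel's vanishing theorem \cite{io}, in the form given by Faber
and Pandharipande \cite{fp}. It disposes of tautological classes of degree $g$
or more, which leads to (\ref{light}).

\medskip

The number of marked points in Corollary \ref{C.gw} is within one of the best
possible. Proposition \ref{P.sharp} shows that the axioms do not determine the
genus $g$ invariants from those with fewer than $g$ marked points. For $g=1,2$
the theorems of Getzler and Wennink show that $g$ points suffice. We do not
know whether this remains true for $g\ge3$.

\section{The symbols of Gromov-Witten invariants}

We index markings by finite sets $T$. Let $R^*(\M_{g,T})$ be the tautological
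subring of the cohomology, graded by complex degree. It is spanned by strata
decorated with $\psi$ and $\kappa$ classes, and it is preserved by pullback and
pushforward along forgetful and attaching maps \cite{gp}. We write
$\langle\al;\ga\rangle_{g,\beta}=\int\al\cdot\Om_{g,T,\beta}(\ga)$, and $\pi$
denotes a map forgetting one marking.

A {\em system} is a collection of classes $\Om_{g,T,\beta}$ which is
equivariant for bijections of $T$, with the usual signs, and satisfies the
following axioms of \cite{km}.
\begin{enumerate}
\item[(G1)] A class $\beta\ne0$ for which some $\Om_{g,T,\beta}\neq0$ has
positive area. For each $g$, only finitely many such classes have area below a
given bound.
\item[(G2)] The pullback of $\Om$ by the attaching map of a boundary divisor
is obtained by inserting the diagonal class of $X$ at the node, and summing
over the splittings of $\beta$ if the node is separating.
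\item[(G3)] $\Om_{0,T,0}(\ga)=\int_X\prod_{x\in T}\ga_x$.
\item[(G4)] $\Om(\ga,1)=\pi^*\Om(\ga)$, and
$\pi_*\Om(\ga,L)=L(\beta)\,\Om(\ga)$ for $L\in H^2(X)$.
\item[(G5)] $\langle\al;\ga\rangle_{g,\beta}=0$ unless
$\deg\al+\frac12\sum\deg\ga_x=(N-3)(1-g)+c_1(\beta)+|T|$.
\end{enumerate}
See \cite{be} for the projective case and \cite{hi} for the symplectic one.
For Corollary \ref{C.gw} only, we add the axiom $\pi_*\Om(\ga,p)=0$ for
$p\in H^1(X)$, which holds for projective $X$ (see Section 2 of \cite{ge}).

From now on $g\ge1$. For $U\subset T$ with $|U|\ge2$ let $\delta_U$ be the
divisor of curves with a rational tail carrying exactly the markings $U$. For
distinct $x,y\in T$ put
\begin{equation}\label{def.K}
K_x=\psi_x-\sum_{U\ni x}\delta_U,\qquad
\De_{xy}=\sum_{U\ni x,y}\delta_U,\qquad \De_{xx}=-K_x .
\end{equation}
Thus $K_x$ is pulled back from $\M_{g,\{x\}}$ and $\De_{xy}$ from
$\M_{g,\{x,y\}}$. These classes are compatible with forgetful maps, so we often
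omit $\pi^*$.

Fix a finite set $S$ with a distinguished element $0$. We consider the spaces
$\M_{g,T}$ with $T=S\sqcup E$ and let $E$ vary. A boundary divisor is {\em
inessential} if it is a $\delta_U$ with $|U\cap S|\le1$, and {\em essential}
otherwise. A class is essential if it is a sum of pushforwards of tautological
classes from essential divisors. Essential classes form an ideal, which is
preserved by pullback when $E$ is enlarged.

For an inessential $\delta_U$ we label the node on the genus $g$ component by
an element of $U$, choosing the one in $S$ if there is one. The attaching map
then reads
\begin{equation}\label{attach}
\iota_U:\M_{g,S\sqcup E'}\times\M_{0,U\sqcup\{\bullet\}}\to\M_{g,S\sqcup E},
\qquad |E'|=|E|-|U|+1 .
\end{equation}

Fix also real numbers $d_1,\dots,d_\rho$, and let
\[
\cP_E=R^*(\M_{g,S\sqcup E})\,[\,z_{\nu,x}:\ 1\le\nu\le\rho,\
x\in T\setminus\{0\}\,],
\]
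where the variables have degree one. We set $z_{\nu,0}=0$. An element of
$\cP_E$ of degree $e$ is said to have {\em weight} $e-|E|$.

\begin{defn}\label{D.symbol}
A {\em symbol} is a collection of linear maps $\Phi_E:\cP_E\to\R$ with the
following properties, in which $f$ denotes a polynomial in the $z_{\nu,x}$.
\begin{enumerate}
\item[(S1)] $\Phi$ is invariant under bijections between the sets $E$.
\item[(S2)] $\Phi_E(\al f)=0$ if $\al$ is essential.
\item[(S3)] If $\delta_U$ is inessential then
$\Phi_E(\iota_{U*}(\al\otimes\al_0)f)=\left(\int\al_0\right)\Phi_{E'}(\al f')$,
where $f'$ is obtained from $f$ by replacing each index in $U$ by the label of
the node.
\item[(S4)] $\Phi_{E\sqcup y}(\al f)=\Phi_E((\pi_*\al)f)$ if $f$ does not
involve $y$.
\item[(S5)] $\Phi_{E\sqcup y}(z_{\nu,y}\,\pi^*u)=d_\nu\Phi_E(u)$ for
$u\in\cP_E$.
\end{enumerate}
\end{defn}

Each of the rules (S3)--(S5) preserves the weight. Symbols arise as follows.
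Suppose that two systems have the same invariants in genus less than $g$, and
also in genus $g$ for classes of area smaller than that of $\beta$. Let
$F(\al;\ga)$ be the difference of their invariants
$\langle\al;\ga\rangle_{g,\beta}$. Choose $L_1,\dots,L_\rho\in H^2(X)$, let $A$
be the subalgebra they generate, and put $d_\nu=L_\nu(\beta)$. Let $z_{\nu,x}$
act on $H^*(X)^{\otimes T}$ as multiplication by $L_\nu$ in the factor $x$
minus multiplication by $L_\nu$ in the factor $0$.

\begin{lemma}\label{L.symbol}
If $|S|\ge2$, assume that $F$ vanishes whenever fewer than $|S|$ of the
insertions lie outside $A$. Then for any $\ga_S\in H^*(X)^{\otimes S}$ the
formula
\[
\Phi_E(\al f)=F\big(\al;\ f\cdot(\ga_S\otimes1^{\otimes E})\big)
\]
defines a symbol.
\end{lemma}

\begin{proof}
Property (S1) is equivariance. Let $\al$ be pushed forward from a boundary
divisor and apply (G2). If the generic curve of the divisor has no component
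of genus $g$, only invariants of lower genus appear, so $F=0$. For $\delta_U$,
a term in which the tail has a nonzero class involves a genus $g$ invariant of
smaller area, by (G1), so it cancels in the difference. By (G3), the remaining
term integrates over the tail and inserts the product of the classes indexed
by $U$ at the node. This gives (S3). If $|U\cap S|\ge2$, the result has fewer
than $|S|$ insertions outside $A$, which completes (S2). Finally (S4) and (S5)
follow from (G4). In (S5) the term with $L_\nu$ in the factor $0$ has the unit
at $y$, and it vanishes because $\pi_*\pi^*=0$.
\end{proof}

The next lemma says that, for a symbol, $\De_{xy}$ acts like the diagonal of a
family of smooth curves.

\begin{lemma}\label{L.merge}
Let $x,y\in T$ be distinct. If both lie in $S$ then $\De_{xy}$ is essential.
If $y\in E$, then for $u\in\cP_{E\setminus y}$ and any polynomial $f$ in the
classes $\De_{vw}$ and the variables $z_{\nu,v}$ ($v,w\in T$),
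\[
\Phi_E(\De_{xy}\,f\,\pi^*u)=\Phi_{E\setminus y}(f|_{y=x}\,u).
\]
\end{lemma}

\begin{proof}
The first statement is clear from (\ref{def.K}). For the second, consider a
divisor $\delta_U$ with $x,y\in U$. By (S2) we may assume it is inessential;
let $\star$ be its node. For $v\in U$, the class $\De_{vw}$ restricts on
$\delta_U$ to $\De_{\star w}$ if $w\notin U$ and to $-K_\star$ if $w\in U$.
Together with (S3), this lets us replace $f$ by $f|_{y=x}$, so that everything
multiplying $\De_{xy}$ is pulled back by $\pi$. When $|U|\ge3$ the map $\pi$
forgets a point of the tail, and the integral over the tail is zero. When
$U=\{x,y\}$ the divisor is a section of $\pi$ and contributes the right hand
side.
\end{proof}

A {\em monomial} in $\cP_E$ is a product of the elements $\psi_x$, $K_x$ and
$z_{\nu,x}$. It is a $\psi$-monomial if no $K_x$ occurs and a $K$-monomial if
no $\psi_x$ occurs. Its {\em length} is the number of markings $x\ne0$ that
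either belong to $E$ or occur in it. Two elements of $\bigoplus_E\cP_E$ are
{\em equivalent} if every symbol takes the same value on them.

\begin{lemma}\label{L.reduce}
The following equivalences hold, and they preserve the weight.
\begin{enumerate}
\item[(a)] Every element is equivalent to a combination of $\psi$-monomials.
\item[(b)] A monomial is equivalent to a combination of $\psi$-monomials of no
greater length, and also to a combination of $K$-monomials of no greater
length.
\item[(c)] In (a) one can require every monomial to have degree at least 2 at
each point of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part is an induction on $|E|$.

(a) By (S2) and (S3), a boundary class can be dropped or moved to a smaller
set $E$. This leaves products of $\psi$ and $\kappa$ classes. Such a product is
a combination of pushforwards of products of $\psi$ classes from spaces with
more markings \cite{ac}, and (S4) applies.

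(b) Exchanging a factor $K_x$ with $\psi_x$ changes a monomial by terms
$\pm\delta_UM$, where $M$ is the product of the other factors. By (S2) and
(S3), each such term is equivalent to a multiple of a monomial with a smaller
set $E$. At least one point of $E$ is lost, and at most one new point of $S$
occurs, so the length does not go up.

(c) Suppose the degree at $y\in E$ is at most one. If the factor at $y$ is $1$
or $\psi_y$, use (S4) and the string or dilaton equation. If it is
$z_{\nu,y}$, write the product $\psi^k$ of the $\psi$ classes as
$\pi^*\psi^k+\sum_{k_x>0}\delta_{\{x,y\}}\pi^*(\psi^k/\psi_x)$ and use (S5)
and (S3). In each case we get $\psi$-monomials without the point $y$.
\end{proof}

\section{Monomials in descendants and divisors}

We now show that a symbol is controlled by its values on short monomials of
small weight.

Think of $L_\nu$ as a line bundle of degree $d_\nu$ on the universal curve.
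Any combination of $L_\nu$ and the marked points that has degree zero gives a
section of the universal Jacobian. The pullback of the theta class depends
quadratically on the coefficients of the combination, and its $(g+1)$-st power
is zero. We use the coefficients of this identity to rewrite monomials.
Clader, Grushevsky, Janda and Zakharov \cite{cgjz} extracted coefficients in
this way, in the absence of a target, to reprove Ionel's theorem.

For $x,y\in T\setminus\{0\}$, not necessarily distinct, put
\[
q_{xy}=\De_{xy}-\De_{x0}-\De_{y0}+\De_{00},\qquad
\xi_{\nu,x}=z_{\nu,x}-d_\nu(\De_{x0}+K_0).
\]
We extend $\Phi_E$ to the polynomial ring
$\cP_E[\theta_1,\dots,\theta_\rho]$, where each $\theta_\nu$ has degree one,
by the following rule. For every factor $\theta_\nu$, add two new points
$y,y'$ to $E$ and replace that factor by $q_{yy'}z_{\nu,y}z_{\nu,y'}$. This
preserves the weight. Lemma \ref{L.merge} and (S5) give, for
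$u\in\cP_E[\theta]$ and a new point $y$,
\begin{align}
\Phi_{E\sqcup y}(u\,q_{xy}z_{\nu,y})&=\Phi_E(u\,\xi_{\nu,x}),\label{eq.xi}\\
\Phi_E(u\,\theta_\nu)&=\Phi_{E\sqcup y}(u\,z_{\nu,y}^2)-d_\nu^2\,\Phi_E(uK_0).
\label{eq.theta}
\end{align}

\begin{ex}
Take $g=\rho=1$, $S=\{0\}$, $L_1=\om$ and $d=\om(\beta)$. The simplest case of
Lemma \ref{L.theta} below is $\Phi(\theta^2)=0$. On $\M_{1,1}$ the class $K_0$
is essential, so by (\ref{eq.theta}) this says that
\[
\langle\tau_0(\ga)\tau_0(\om^2)^2\rangle_{1,\beta}
-4d\,\langle\tau_0(\om\ga)\tau_0(\om^2)\rangle_{1,\beta}
+4d^2\langle\tau_0(\om^2\ga)\rangle_{1,\beta}
\]
is determined by invariants of genus zero or of smaller area. For $X=\PP^2$
and $\ga=\om^2$ only the first term is left.
\end{ex}

The general statement is the following.

\begin{theorem}\label{T.symbol}
Let $\Phi$ be a symbol.
\begin{enumerate}
\item[(i)] $\Phi$ vanishes on all elements of weight at least $(\rho+1)g$.
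\item[(ii)] If $\rho=1$ and $\Phi$ vanishes on all $\psi$-monomials of length
at most $g$, then $\Phi=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Introduce variables $t$ and $a_x$, $x\in T\setminus\{0\}$, and set
\[
\xi_\nu(a)=\sum_xa_x\xi_{\nu,x},\qquad q(a)=\sum_{x,y}a_xa_yq_{xy},\qquad
Q_\nu=t^2\theta_\nu+2t\,\xi_\nu(a)+q(a).
\]
Lemma \ref{L.theta} below shows that $\Phi_E$ vanishes on the ideal
$I\subset\cP_E[\theta]$ generated by the coefficients of the polynomials
$Q_\nu^{g+1}$.

\smallskip
(i) Regard $\cP_E[\theta]$ as the polynomial ring over $R^*(\M_{g,T})$ in the
variables $\xi_{\nu,x}$ and $\theta_\nu$. The $\nu$-degree of a term is its
degree in those variables whose first index is $\nu$. For $0\le r\le g+1$, the
coefficient of $t^{2g+2-r}$ in $Q_\nu^{g+1}$ is
\[
\sum_{0\le 2i\le r}c_i\;\theta_\nu^{\,g+1-r+i}\,\xi_\nu(a)^{r-2i}\,q(a)^i ,
\qquad c_i>0 .
\]
The term with index $i$ has $\nu$-degree $g+1-i$. Taking coefficients in $a$,
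we see that any product of $g+1$ variables with first index $\nu$ is congruent
modulo $I$ to terms of smaller $\nu$-degree, which involve no variables with
another first index. So modulo $I$ we can make every $\nu$-degree at most $g$.

An element of weight at least $(\rho+1)g$ has degree at least $(\rho+1)g+|E|$.
After this reduction its coefficients in $R^*(\M_{g,T})$ therefore have degree
at least $g+|E|$. They are essential by Lemma \ref{L.star} below, and (S2)
gives (i).

\smallskip
(ii) We drop the index $\nu$. By Lemma \ref{L.reduce}(b), $\Phi$ vanishes on
all monomials of length at most $g$. Suppose that $\Phi$ is nonzero in weight
$m$. By Lemma \ref{L.reduce} there are a set $E$ and an element
\begin{equation}\label{extremal}
M=K_0^k\,\theta^j\prod_{x\ne0}K_x^{k_x}z_x^{l_x}\in\cP_E[\theta]
\end{equation}
of weight $m$ with $\Phi_E(M)\ne0$. Let $V$ be the set of $x\ne0$ with
$k_x+l_x>0$. Then $E\subset V$, since $\Phi$ vanishes on pullbacks by (S4).
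Hence $k\le m$. Among all pairs $(E,M)$ as above we can thus choose one with
$k$ maximal, then with $|E|$ minimal, and then with $j$ minimal.

If $j+|V|\le g$, then (\ref{eq.theta}) expresses $\Phi_E(M)$ through monomials
of length at most $g$, and it would vanish. So we can pick $j'\le j$ and
$V'\subset V$ with $j'+|V'|=g+1$. Split $V'=V_1\sqcup V_2$ in such a way that
$z_x$ divides $M$ for $x\in V_1$ and $K_x$ divides $M$ for $x\in V_2$. Then
$M=M'M''$, where
\[
M'=\theta^{j'}\prod_{x\in V_1}z_x\prod_{x\in V_2}K_x .
\]
Let $C\in I$ be the coefficient of
$t^{2j'+|V_1|}\prod_{V_1}a_x\prod_{V_2}a_x^2$ in $Q^{g+1}$. Apart from terms
containing $K_0$ or some $\De_{xy}$ with $x\ne y$, the polynomial $Q$ equals
\[
t^2\theta+\sum_{x\ne0}\left(2t\,a_xz_x-a_x^2K_x\right).
\]
In the $(g+1)$-st power of this expression, the factor $a_x^2$ with $x\in V_2$
comes either from one factor $K_x$ or from two factors $z_x$. Each time the
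second option is taken, the power of $\theta$ drops by one. It follows that
$CM''$ is a nonzero multiple of $M$ plus terms of weight $m$ of three kinds:
\begin{enumerate}
\item[(a)] elements (\ref{extremal}) with the same $k$ and $E$, and smaller
$j$;
\item[(b)] elements (\ref{extremal}) with larger $k$;
\item[(c)] products of $K_0^k$, some $\De_{xy}$ with $x\ne y$, and a
polynomial in $\theta$, the $z_v$ and the $\De_{vw}$.
\end{enumerate}
Apply Lemma \ref{L.merge} to a term of kind (c) until no $\De_{vw}$ with
$v\ne w$ is left. Either it vanishes, or it becomes a combination of elements
(\ref{extremal}) that are divisible by $K_0^k$ and have smaller $|E|$. By the
choice of $(E,M)$, the symbol vanishes on all three kinds of terms. Since
$\Phi_E(CM'')=0$ we get $\Phi_E(M)=0$, a contradiction.
\end{proof}

It remains to prove the two lemmas. The first is a weak form of the relations
of Bae \cite{ba} on spaces of stable maps, and of Bae, Holmes, Pandharipande,
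Schmitt and Schwarz \cite{bhpss} on the Picard stack. We deduce it from a
relation on $\M_{g,n}$, so that only the axioms are used.

\begin{lemma}\label{L.theta}
For every $u\in\cP_E[\theta]$ and every $\nu$, the polynomial
$\Phi_E(u\,Q_\nu^{g+1})$ in $t$ and $a$ is zero.
\end{lemma}

\begin{proof}
Let $(a_x)_{x\in T}$ be integers with sum zero. Pixton's class for these
integers is a sum of decorated strata, in which the trees contribute the
exponential of Hain's theta divisor. Clader and Janda \cite{cj} proved that it
vanishes in all degrees greater than $g$. Every stratum without a vertex of
genus $g$ is essential. Modulo such strata, twice the theta divisor is
\[
\sum_xa_x^2\psi_x-\sum_U\Big(\sum_{x\in U}a_x\Big)^2\delta_U
=-\sum_{x,y\in T}a_xa_y\De_{xy}=-q(a).
\]
So $q(a)^{g+1}$ is essential for all integer values of the $a_x$ with $x\ne0$.
Hence each of its coefficients is essential.

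Apply this after adding a set $W$ of $w$ new points to $E$. Take the
coefficient of $\prod_{y\in W}a_y$, multiply it by $u\prod_{y\in W}z_{\nu,y}$
and evaluate $\Phi_{E\sqcup W}$. By (S2) the result is zero. On the other
hand, the coefficient is a sum over all collections of disjoint pairs in $W$.
A collection of $j$ pairs contributes
\[
\frac{(g+1)!\;2^{w-j}}{(g+1-w+j)!}\;q(a)^{g+1-w+j}
\prod_{\{y,y'\}\ \rm a\ pair}q_{yy'}
\prod_{y\ \rm unpaired}\Big(\sum_xa_xq_{xy}\Big),
\]
where $a$ and $x$ now refer to the old markings, and the contribution is zero
if $g+1-w+j<0$. Under $\Phi$ each pair gives a factor $\theta_\nu$ by
definition, and each unpaired point gives $\xi_\nu(a)$ by (\ref{eq.xi}). There
are $w!/(2^jj!\,(w-2j)!)$ collections of $j$ pairs. Therefore
\[
w!\,\sum_j\frac{(g+1)!}{j!\,(w-2j)!\,(g+1-w+j)!}\;
\Phi_E\Big(u\,\theta_\nu^j\,(2\xi_\nu(a))^{w-2j}\,q(a)^{g+1-w+j}\Big)=0 .
\]
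The sum is the coefficient of $t^w$ in $\Phi_E(u\,Q_\nu^{g+1})$.
\end{proof}

The second lemma is a variant of Theorem $\star$ of Graber and Vakil \cite{gv}.

\begin{lemma}\label{L.star}
Every class in $R^e(\M_{g,S\sqcup E})$ with $e\ge g+|E|$ is essential.
\end{lemma}

\begin{proof}
Proposition 2 of \cite{fp}, which refines \cite{io}, states that for $g\ge1$
a product of $\psi$ and $\kappa$ classes of degree at least $g$ is a sum of
pushforwards of tautological classes from boundary divisors. So it is enough
to treat $\iota_{U*}(\al\otimes\al_0)$ with $\delta_U$ inessential. There are
no such divisors when $E$ is empty, and we use induction on $|E|$. If
$\al_0\ne0$ then $\deg\al_0\le|U|-2$, so by (\ref{attach})
\[
\deg\al\ge g+|E|-1-(|U|-2)=g+|E'| .
\]
Thus $\al$ is essential. Attaching the tail sends each essential divisor of
$\M_{g,S\sqcup E'}$ into an essential divisor, so
$\iota_{U*}(\al\otimes\al_0)$ is essential as well.
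\end{proof}

\subsection{Proof of Theorem \ref{T.main}}

Consider two systems which agree in genus less than $g$ and on the numbers
(\ref{basic}) subject to (\ref{light}). By (G1) we may use induction on the
area of $\beta$. Let $F$ be the difference of the invariants in genus $g$ and
class $\beta$, as in Lemma \ref{L.symbol}. We must show that $F=0$. By (G4) and
the dilaton equation we may assume that there is at least one marking.

Take $\rho=1$ and $L_1=\om$, so that $A=\R[\om]$ and $H^*(X)=A+AP$. We prove by
induction on $n\ge1$ that $F$ vanishes when at most $n$ insertions lie outside
$A$. Choose a set $S$ of $n$ markings which contains all those with insertion
outside $A$, and choose $0\in S$. (If there are fewer than $n$ markings the
inductive hypothesis applies.) By multilinearity and induction we may assume
that for $s\in S\setminus\{0\}$ the insertion at $s$ lies in $Ap_s$ for some
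$p_s\in P$. Multiplication by $\om$ at $x$ is the sum of $z_x$ and
multiplication by $\om$ at $0$. So the number in question is a sum of values
of the symbols of Lemma \ref{L.symbol} with
\[
\ga_S=\ga\otimes\bigotimes_{s\ne0}p_s,\qquad \ga\in H^*(X).
\]
The hypothesis of that lemma is our inductive hypothesis.

Let $\Phi$ be one of these symbols, and let $M$ be a $\psi$-monomial of length
$r\le g$. If the weight of $M$ is at least $2g$, then $\Phi(M)=0$ by Theorem
\ref{T.symbol}(i). Otherwise expand each $z_x$ and absorb into $\ga$ the powers
of $\om$ that appear at $0$. This writes $\Phi(M)$ as a combination of values
of $F$ on insertions of the form (\ref{basic}), in which the points of $E$ are
those with $p_i=1$. The left hand side of (\ref{light}) is at most the weight
of $M$, so again $\Phi(M)=0$. Theorem \ref{T.symbol}(ii) now gives $\Phi=0$.
\qed

\medskip
\noindent{\bf Proof of Corollary \ref{C.gw}.}
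Take $\om$ ample and $P\subset H^1(X)\oplus H^2(X)$. By the proof above, it is
enough to check for each $\beta$ that $F$ vanishes on the insertions
(\ref{basic}) satisfying (\ref{light}). Since $\frac12\deg p_i\le1$, such an
invariant can be nonzero only if
\[
(N-3)(1-g)+c_1(\beta)+n+1\le N+(2g-1)+n ,
\]
by (G5). This is the inequality $c_1(\beta)\le(N-1)g+1$. The primitive
insertions can be removed one at a time. Indeed, the formula for $\psi^k$ in
the proof of Lemma \ref{L.reduce}(c) and the axioms for $\pi_*\Om(\ga,p)$
express a value of $F$ with an insertion $\tau_0(p)$ through values of $F$ with
one marking fewer. At the end at most $g+1$ markings are left. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T.fano}.}
Let $L_1,\dots,L_\rho$ be a basis of $H^2(X)$, let $P$ be the odd cohomology,
and measure area by $c_1$. Again $H^*(X)=A+AP$, so as above it suffices to show
that the symbols with $\ga_S=\ga\otimes\bigotimes p_s$ vanish. By Theorem
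\ref{T.symbol}(i) and Lemma \ref{L.reduce}(c), we need only consider
$\psi$-monomials of weight less than $(\rho+1)g$ that have degree at least 2 at
each point of $E$. The length of such a monomial is at most its weight. The
points of $S\setminus\{0\}$ that do not occur in it carry odd classes without
descendants, so its value is zero if there are more than $\dim P$ of them.

Thus the invariants involved have at most $(\rho+1)g+\dim P$ markings. Then
(G5) bounds $c_1(\beta)$, and (G1) leaves finitely many classes $\beta$. With
insertions taken from a basis of $H^*(X)$, this is a finite list of
invariants. \qed

\bigskip

Finally we prove the lower bound announced in the introduction. As in the work
of Pandharipande and Zvonkine \cite{pz}, we alter a given system by classes
that vanish on most of the boundary. The systems below are formal; we do not
claim that they count curves.

\begin{prop}\label{P.sharp}
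Let $X$ be the product of $\PP^2$ and an elliptic curve, and let $g\ge2$. For a
suitable linear form $c_1$ on $H_2(X)$ there are two systems on $H^*(X)$ which
agree in genus less than $g$, and in genus $g$ with fewer than $g$ markings,
but which have different $g$-point invariants in genus $g$.
\end{prop}

Note that this $X$ has no primitive cohomology above degree 2.

\begin{proof}
For the first system take the classes (G3), and set all others equal to zero.
The axioms hold because the Euler class of $X$ vanishes.

Let $C$ be a smooth curve of genus $g$ with a point $o$, and let $J$ be its
Jacobian, with theta class $\Theta$. Let $h\in H^2(C\times J)$ be the class of
the Poincar\'e bundle of degree one, normalized at $o$. Then $h^2=-2[o]\Theta$
and $h^3=0$. So there is a ring homomorphism
$\epsilon:H^*(X)\to H^*(C\times J)$ which sends the hyperplane class $H$ to $h$
and kills the classes of positive degree on the elliptic curve. The diagonal
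class of $X$ is killed by $\epsilon\otimes\epsilon$.

Let $C[T]$ be the fiber of $\M_{g,T}\to\M_g$ over $C$. It comes with maps
$e_x:C[T]\times J\to C\times J$ and $\phi:C[T]\times J\to\M_{g,T}$. For the
class $\beta$ of a line, set $c_1(\beta)=g$. The second system differs from
the first only in that
\[
\Om_{g,T,\beta}(\ga)=\phi_*\prod_{x\in T}e_x^*\,\epsilon(\ga_x).
\]
Axiom (G4) holds because $h$ has degree one on $C$, and (G5) is a dimension
count. Any insertion from $H^1(X)$ gives zero. On $\delta_U$ the maps $e_x$
with $x\in U$ coincide, which gives (G2) there, and the image of $\phi$ meets
no other boundary divisor. The new classes also enter (G2) in genus $g+1$ and
in genus $2g$, and there they contribute zero because $\epsilon\otimes\epsilon$
kills the diagonal.

Each $\epsilon(\ga_x)$ has degree at most 2 along $J$, so the new classes
vanish when $|T|<g$. On the other hand
$\langle\tau_0(H^2)^g\rangle_{g,\beta}=(-2)^g\int_J\Theta^g=(-2)^gg!\ne0$.
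\end{proof}

\end{document}
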